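\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Bp}{\mathcal{B}_p}
\newcommand{\ND}{\mathcal{ND}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\LV}{\mathcal{L}_V}
\newcommand{\Lz}{\mathcal{L}_0}
\newcommand{\HV}{\mathcal{H}_V}
\newcommand{\um}{\underline{m}}
\newcommand{\ovm}{\overline{m}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ovd}{\overline{d}}
\newcommand{\CH}{C_{\mathrm{H}}}
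\newcommand{\CIB}{C_{\mathrm{IB}}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\innp}[1]{\left\langle #1\right\rangle}
\newcommand{\abs}[1]{\left\vert #1\right\vert}

\begin{document}

\title{A Short Proof of the Exponential Bounds for Fundamental Matrices of Schr\"odinger Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the upper and lower exponential bounds of Davey and Isralowitz for fundamental matrices of elliptic systems with a reverse H\"older matrix potential.
Both bounds are read off from finite-energy solutions whose data are supported in one ball.
Earlier proofs obtain the lower bound from an exponential upper bound and a global representation formula.
Here both are replaced by a local comparison, so that the two estimates become independent of each other.
The proof also needs no weighted Poincar\'e inequality and no regularization of the Agmon distance.
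\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof of the exponential bounds obtained by Davey and Isralowitz \cite{DI} for the fundamental matrix $\Ga^V$ of the system
\begin{equation}
\label{operator}
\LV = -D_\alpha\big(A^{\alpha\beta} D_\beta\big) + V \qquad \text{on } \Rn, \quad n \ge 3.
\end{equation}
The leading coefficients are bounded, measurable and uniformly elliptic, with no symmetry assumed.
The potential $V$ is a positive semidefinite $d \times d$ matrix in a reverse H\"older class.
The scalar predecessors of these bounds are due to Shen \cite{She99} and to Mayboroda and Poggi \cite{MP19}.
All of these works rest on the uncertainty principle of Fefferman and Phong \cite{Fef83}, Shen's auxiliary function \cite{She94, She95}, and Agmon's exponential weights \cite{Agm82}.

The smallest and largest eigenvalues of the averages of $V$ give rise to two Agmon distances, $\ud$ and $\ovd$.
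The estimates in question say that, for every unit vector $e$,
\begin{equation}
\label{summary}
\frac{e^{-\eps_2 \ovd(x,y,V)}}{|x-y|^{n-2}} \lesssim \abs{\innp{\Ga^V(x,y)e,e}} \le \abs{\Ga^V(x,y)} \lesssim \frac{e^{-\eps \ud(x,y,V)}}{|x-y|^{n-2}}.
\end{equation}
Both sides require local boundedness of solutions.
The upper bound requires in addition a noncommutativity condition on $V$.
The lower bound requires a Harnack inequality and a lower bound for the fundamental matrix $\Ga^0$ of $\Lz = \LV - V$.
The precise statements are Theorems \ref{UpperThm} and \ref{LowerThm}.
They contain Theorems 8.4 and 9.5 of \cite{DI}, including the dependence of the constants.
The only outside tools in our proofs are standard facts on Sobolev spaces and the Lax--Milgram theorem.
We now describe where the argument differs from the earlier ones.

The main change is in the lower bound.
As in \cite{She99, MP19, DI}, a Harnack chain reduces matters to points that are close together.
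For such points, those papers write $\Ga^0 - \Ga^V$ as an integral over $\Rn$ and control its tail with an exponential upper bound.
For systems this is a serious detour, because the upper bound in \eqref{summary} involves the wrong distance and an extra hypothesis.
Accordingly, \cite{DI} introduces a third operator $\Lz + |V|I$, proves an upper bound for it, and establishes and estimates a representation formula involving all three fundamental matrices.
We avoid all of these steps.
The Harnack inequality lets us work with an average of $\Ga^V(\cdot,y)$ over a ball of radius comparable to $r = |x-y|$, and such an average is the value at $y$ of a finite-energy solution.
We compare the solutions for $\LV^*$ and $\Lz^*$ on a single ball, whose radius is much larger than $r$ and much smaller than the critical radius of $V$.
Everything outside that ball is accounted for by the energy estimate.
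This is Lemma \ref{LowerLem}.

For the upper bound, we keep Agmon's method, in the conjugated form familiar from \cite{CT73, Dav89}, and apply it to finite-energy solutions.
Decay estimates for such solutions appear in \cite{MP19}, and Poggi \cite{Po21} passes from them to scalar Green's functions.
The combination of duality and local boundedness is also standard for Green's matrices; see \cite{HK07, DHM18}.
We use a truncation of the Agmon distance itself as the weight, and we choose one radius that works for near and distant pairs of points alike.
This removes the smoothing of the distance, the cutoffs at the pole and at infinity, the limiting arguments, and the division into cases.

Finally, the preliminaries are shorter.
All the properties of the auxiliary functions that we need come from the single inequality \eqref{key}, a compact form of \cite[Lemma 1.4]{She95}.
The Fefferman--Phong inequality uses the noncommutativity condition in the same way as \cite{DI}, but the ordinary Sobolev--Poincar\'e inequality takes the place of the matrix-weighted one.

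\subsection{Organization of the article}
Sections \ref{Classes}--\ref{FPI} concern the potential: its averages, its auxiliary functions, and the Fefferman--Phong inequality.
Section \ref{Operator} describes the operator and its fundamental matrix.
The upper bound is proved in Section \ref{Upper}.
The lower bound is proved in Section \ref{Lower}, which is independent of Sections \ref{FPI} and \ref{Upper}.
In \cite{DI}, local boundedness is taken to pass from $\LV$ to $\Lz$; Appendix \ref{Inherit} proves the case of this that we use.

\subsection{Notation}
Throughout, $n \ge 3$ and $\frac n2 < p < \infty$, and we set
$$2^* = \frac{2n}{n-2}, \qquad 2_* = \frac{2n}{n+2}, \qquad \nu = \frac{n-2}{2}, \qquad \sigma = 2 - \frac np > 0.$$
The exponents $2^*$ and $2_*$ are conjugate.
We write $B(x,r)$ for the open Euclidean ball, and $Q(x,r) \supset B(x,r)$ for the closed cube with center $x$ and side length $2r$.
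Vectors carry the Euclidean norm and matrices the operator norm.
Inequalities between symmetric matrices are inequalities of quadratic forms.
We abbreviate $V(E) = \int_E V$ and $\norm{\cdot}_q = \norm{\cdot}_{L^q(\Rn)}$.
Unless otherwise stated, the constants implicit in $\lesssim$ and $\simeq$ depend only on $d, n, p$ and the constants $C_V, \lambda, \Lambda, \CIB$ introduced below.
In Sections \ref{FPI} and \ref{Upper} they may also depend on $N_V$.

\section{Matrix Classes}
\label{Classes}

A matrix weight is a locally integrable function on $\Rn$ whose values are real, symmetric, positive semidefinite $d \times d$ matrices.
The following classes are those of \cite{DI}.

\begin{defn}[Reverse H\"older and nondegenerate weights]
A matrix weight $V$ belongs to $\Bp$ if there is $C_V \ge 1$ such that, for all cubes $Q$ and all $e \in \R^d$,
\begin{equation}
\label{Bp}
\norm{\innp{Ve,e}}_{L^p(Q)} \le C_V |Q|^{\frac1p - 1} \innp{V(Q)e,e}.
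\end{equation}
It belongs to $\ND$ if $V(E) > 0$ whenever $|E| > 0$.
\end{defn}

From now on, $V \in \Bp \cap \ND$.
Let $S$ be a constant symmetric matrix.
By H\"older's inequality, \eqref{Bp} holds with any $q \in [1,p]$ in place of $p$.
Summing it over the columns of $S$ gives
\begin{equation}
\label{trace}
\norm{\tr(SVS)}_{L^q(Q)} \le C_V |Q|^{\frac1q - 1} \tr\big(S\,V(Q)\,S\big), \qquad 1 \le q \le p.
\end{equation}

Set $\Psi(x,r) = r^{2-n} V(Q(x,r))$.
The next lemma is classical for scalar weights, with the same proof; see \cite[Lemma 1.2]{She95} and \cite[Section 3]{MP19}.

\begin{lem}[Growth of the averages]
There is $k = k(n,p,C_V) > 0$ such that, for all $x$ and all $0 < r \le R$,
\begin{equation}
\label{growth}
C_V^{-1} (R/r)^{\sigma}\, \Psi(x,r) \le \Psi(x,R) \le 2 (R/r)^{k}\, \Psi(x,r).
\end{equation}
\end{lem}

\begin{proof}
For $E \subset Q = Q(x,R)$, H\"older's inequality and \eqref{Bp} give $V(E) \le C_V (|E|/|Q|)^{1-1/p}\, V(Q)$.
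The choice $E = Q(x,r)$ is the first inequality.
Now take $E = Q \setminus Q(x,\theta R)$, where $C_V(1-\theta^n)^{1-1/p} = \frac12$.
This gives $V(Q(x,R)) \le 2V(Q(x,\theta R))$, and iteration yields the second inequality with $k = \log 2/\log(1/\theta)$.
\end{proof}

\section{Auxiliary Functions and Agmon Distances}
\label{Aux}

Let $\psi(x,r)$ denote either the smallest or the largest eigenvalue of $\Psi(x,r)$.
In both cases $\psi$ is positive and continuous, and it satisfies \eqref{growth}.
In particular, it tends to $0$ as $r \to 0$ and to $\infty$ as $r \to \infty$.

\begin{defn}[Auxiliary functions and Agmon distances]
Set
$$\frac{1}{m(x)} = \sup\{ r > 0 : \psi(x,r) \le 1\}, \qquad d_m(x,y) = \inf_\gamma \int_0^1 m(\gamma(t))\,|\gamma'(t)|\,dt,$$
where $\gamma$ runs over the absolutely continuous curves from $x$ to $y$.
We call the integral the $m$-length of $\gamma$.
The smallest eigenvalue gives $m = \um$ and $d_m = \ud(\cdot,\cdot,V)$.
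The largest gives $m = \ovm$ and $d_m = \ovd(\cdot,\cdot,V)$.
\end{defn}

By continuity, $\psi(x,1/m(x)) = 1$, and the sets $\{1/m \ge t\}$ are of type $F_\sigma$, so $m$ is a Borel function.
Since $|V| \le \tr V$, inequality \eqref{trace} with $S = I$ and $q = p$ shows that
\begin{equation}
\label{Vsize}
\norm{V}_{L^p(Q(y,1/\ovm(y)))} \lesssim \ovm(y)^{\sigma}.
\end{equation}

\begin{lem}[Properties of the auxiliary functions]
\label{mLem}
There are $K \ge 1$ and $\kappa > 0$, depending only on $n, p, C_V$, such that the following hold for $m = \um$ and for $m = \ovm$.
\begin{enumerate}
\item[(a)] If $z \in Q(x,1/m(x))$, then $K^{-1} m(x) \le m(z) \le K m(x)$.
\item[(b)] $d_m(x,z) \ge K^{-1}\min\{1, m(x)|x-z|\}$. If $m(x)|x-z| \le 1$, then also $d_m(x,z) \le K m(x)|x-z|$.
\item[(c)] $m(x)|x-z| \le K(1 + d_m(x,z))^{\kappa}$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that, with $\kappa = k/\sigma$ and some $C_1 = C_1(n,p,C_V) \ge 1$,
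\begin{equation}
\label{key}
r\,m(x) \le C_1\big(1 + r\,m(z)\big)^{\kappa} \qquad \text{whenever } z \in Q(x,r).
\end{equation}
We may suppose that $r\,m(x) \ge 1$.
Since $Q(x,r) \subset Q(z,2r)$, two applications of \eqref{growth} give
$$(r\,m(x))^{\sigma} \le C_V\, \psi(x,r) \le 2^{n-2} C_V\, \psi(z,2r) \le 2^{n-2} C_V \max\big\{C_V,\, 2(2r\,m(z))^k\big\},$$
which proves the claim.

Put $K = 2^\kappa C_1$.
For (a), take $r = 1/\min\{m(x),m(z)\}$ and apply \eqref{key} to the pairs $(x,z)$ and $(z,x)$.
The upper bound in (b) follows by integrating (a) along a segment.
Next, if $t \le |x-z|$, then every curve from $x$ to $z$ has Euclidean length at least $t$ inside $Q(x,t)$.
Hence $d_m(x,z) \ge t \inf_{Q(x,t)} m$.
With $t = \min\{|x-z|, 1/m(x)\}$, this and (a) complete (b).
With $t = |x-z|$, this and \eqref{key} give (c).
\end{proof}

\section{The Fefferman--Phong Inequality}
\label{FPI}

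In this section $m = \um$ and $Q_x = Q(x,1/m(x))$.

\begin{defn}[Noncommutativity class]
We write $V \in \NC$ if there is $N_V > 0$ such that, for every $x$,
$$\int_{Q_x} V(z)^{\frac12}\, V(Q_x)^{-1}\, V(z)^{\frac12}\,dz \ge N_V I.$$
\end{defn}

\begin{lem}[Fefferman--Phong inequality, cf. Lemma 4.2 in \cite{DI}]
\label{FP}
If $V \in \Bp \cap \ND \cap \NC$, then every $u \in W^{1,2}_{\loc}(\Rn;\R^d)$ satisfies
$$\int_{\Rn} \um^2 |u|^2 \lesssim \int_{\Rn} |Du|^2 + \innp{Vu,u},$$
with a constant that depends only on $d, n, p, C_V, N_V$.
\end{lem}

\begin{proof}
Fix $x$, and put $r = 1/m(x)$, $Q = Q_x$, $S = V(Q)^{-1/2}$ and $W = V^{1/2} S^2 V^{1/2}$.
Since $V(Q) \ge r^{n-2} I$, we have $W \le r^{2-n} V$.
Since $|W| \le \tr W = \tr(SVS)$, inequality \eqref{trace} gives $\norm{W}_{L^{n/2}(Q)} \lesssim r^{2-n}$.
Let $a$ be the mean of $u$ over $Q$, and let $E = |Du|^2 + \innp{Vu,u}$.
By $\NC$ and the H\"older and Sobolev--Poincar\'e inequalities,
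$$N_V |a|^2 \le \int_Q \innp{Wa,a} \le 2\int_Q \innp{Wu,u} + 2\norm{W}_{L^{n/2}(Q)} \norm{u-a}_{L^{2^*}(Q)}^2 \lesssim r^{2-n} \int_Q E.$$
Lemma \ref{mLem}(a) and Poincar\'e's inequality then give
$$\int_{Q_x} m^2|u|^2 \lesssim r^{-2}\int_{Q} |u-a|^2 + r^{n-2}|a|^2 \lesssim \int_{Q_x} E.$$
We sum these estimates by Shen's device of averaging over the center: multiply by $m(x)^n$ and integrate in $x$.
By Lemma \ref{mLem}(a), the set $\{x : z \in Q_x\}$ lies between $Q(z, K^{-1}/m(z))$ and $Q(z,K/m(z))$, and $m \simeq m(z)$ on it.
The integral of $m^n$ over this set is therefore comparable to $1$, and Tonelli's theorem finishes the proof.
\end{proof}

\section{The Elliptic Operator and its Fundamental Matrix}
\label{Operator}

We regard $A = (A^{\alpha\beta}_{ij})$ as a measurable field of linear maps on $\R^{d \times n}$, and we assume that
$$\innp{A\xi,\xi} \ge \lambda|\xi|^2, \qquad \abs{\innp{A\xi,\zeta}} \le \Lambda|\xi||\zeta|,$$
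where $\lambda > 0$ and $\R^{d\times n}$ carries its Euclidean inner product.
The adjoint $\LV^*$ of \eqref{operator} has the transposed coefficients $A^*$, which obey the same bounds.
All equations are understood in the weak sense.

Let $\HV$ be the completion of $C_c^\infty(\Rn;\R^d)$ in the norm
$$\norm{u}_V^2 = \int_{\Rn} |Du|^2 + \innp{Vu,u}.$$
This is the space $W^{1,2}_{V,0}(\Rn)$ of \cite{DI}.
By Sobolev's inequality, it is a space of $W^{1,2}_{\loc}$ functions, and $\norm{u}_{2^*} \lesssim \norm{u}_V$.
Because $V \in L^{n/2}_{\loc}$, mollification shows that $\HV$ contains every compactly supported $W^{1,2}$ function.
It is therefore stable under multiplication by Lipschitz functions that are constant outside a compact set.
By the Lax--Milgram theorem, for each $f \in L^{2_*}(\Rn)$ there is a unique $u \in \HV$ with $\LV^* u = f$, and
\begin{equation}
\label{energy}
\norm{u}_{2^*} \lesssim \norm{f}_{2_*}.
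\end{equation}
We call $u$ the \emph{energy solution}.
All of this applies to $\Lz$ as well, with $V$ replaced by $0$.

Solutions of systems need not be locally bounded, so this property is taken as a hypothesis.

\begin{itemize}
\item[(IB)] If $u \in \HV$ solves $\LV u = f$ or $\LV^* u = f$ in a ball $B(z,2R)$, with $f \in L^p(B(z,2R))$, then
\begin{equation}
\label{IB}
\norm{u}_{L^\infty(B(z,R))} \le \CIB \Big( R^{-\nu} \norm{u}_{L^{2^*}(B(z,2R))} + R^{\sigma} \norm{f}_{L^p(B(z,2R))} \Big).
\end{equation}
\end{itemize}

This is one case of the condition with the same name in \cite{DI}, which allows a range of exponents.
After multiplication by a cutoff, it applies to any solution that is of class $W^{1,2}$ near the closure of $B(z,2R)$.

We use only the following parts of the definition in \cite{DHM18, DI} of the continuous fundamental matrix.

\begin{defn}[Fundamental matrix]
\label{FundDef}
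A fundamental matrix of $\LV$ is a continuous $d \times d$ matrix function $\Ga^V(x,y)$, defined for $x \ne y$, with the following properties.
\begin{enumerate}
\item[(a)] The columns of $\Ga^V(\cdot,y)$ belong to $L^1_{\loc}(\Rn) \cap W^{1,2}_{\loc}(\Rn \setminus \{y\})$ and solve $\LV u = 0$ in $\Rn \setminus \{y\}$.
\item[(b)] If $f$ is bounded and compactly supported, then the energy solution of $\LV^* u = f$ is given by
\begin{equation}
\label{rep}
\innp{u(y),e} = \int_{\Rn} \innp{\Ga^V(z,y)e, f(z)}\,dz, \qquad e \in \R^d.
\end{equation}
\end{enumerate}
\end{defn}

The function defined by \eqref{rep} is continuous off the support of $f$.
At such points, \eqref{IB} bounds its actual values.

\begin{rem}
The theorems of \cite{DI} also assume a local H\"older estimate (H) for solutions.
Its role is to guarantee, through \cite[Theorem 3.6]{DHM18}, that a continuous fundamental matrix exists.
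Our estimates hold for any $\Ga^V$ as in Definition \ref{FundDef}, so (H) does not appear below.
\end{rem}

\section{Upper Bounds}
\label{Upper}

In this section $V \in \Bp \cap \ND \cap \NC$ and $m = \um$.
We first show that \eqref{energy} survives an exponential weight.

\begin{lem}[Upper bound lemma]
\label{UpperLem}
There is $\eps_0 = \eps_0(d,n,p,C_V,N_V,\lambda,\Lambda) \in (0,1]$ with the following property.
Let $x \in \Rn$, $T > 0$ and $g = \eps_0 \min\{d_m(x,\cdot), T\}$.
Then, for $f \in L^{2_*}(\Rn)$, the energy solution of $\LV^* u = f$ satisfies
$$\norm{e^g u}_{2^*} \lesssim \norm{e^g f}_{2_*}.$$
\end{lem}

\begin{proof}
By Lemma \ref{mLem}, $g$ is Lipschitz, constant outside a compact set, and $|\nabla g| \le K\eps_0 m$ a.e.
Thus $v = e^g u$ and $e^g v$ belong to $\HV$.
With $G = v \otimes \nabla g$, we have $Du = e^{-g}(Dv - G)$ and $D(e^g v) = e^g(Dv + G)$.
Testing the equation with $e^g v$ gives
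\begin{align*}
\int \innp{e^g f, v} &= \int \innp{A^*(Dv - G), Dv + G} + \innp{Vv,v} \\
&\ge \min\{\lambda,1\} \norm{v}_V^2 - 2\Lambda \norm{v}_V \norm{G}_2 - \Lambda \norm{G}_2^2.
\end{align*}
Lemma \ref{FP} shows that $\norm{G}_2 \le K\eps_0 \norm{mv}_2 \lesssim \eps_0 \norm{v}_V$.
For small $\eps_0$ we obtain $\norm{v}_V^2 \lesssim \norm{e^g f}_{2_*} \norm{v}_{2^*}$, and Sobolev's inequality completes the proof.
\end{proof}

\begin{thm}[Exponential upper bound]
\label{UpperThm}
Let $V \in \Bp \cap \ND \cap \NC$ for some $p > \frac n2$.
Assume {\rm (IB)}, and let $\Ga^V$ be a fundamental matrix of $\LV$.
For every $\eps < \eps_0$ there is $C = C(d,n,p,\lambda,\Lambda,\CIB,C_V,N_V,\eps)$ such that
$$\abs{\Ga^V(x,y)} \le \frac{C e^{-\eps \ud(x,y,V)}}{|x-y|^{n-2}} \qquad \text{for all } x \ne y.$$
\end{thm}

\begin{proof}
Put
$$T = d_m(x,y), \qquad s = \frac{|x-y|}{4K(1+T)^{\kappa}}, \qquad B_x = B(x,s), \qquad B_y = B(y,s).$$
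The two balls have disjoint closures, and $s\,m(x) \le 1$ and $s\,m(y) \le 1$ by Lemma \ref{mLem}(c).
Let $g$ be as in Lemma \ref{UpperLem}.
Lemma \ref{mLem}(b) shows that $g \le K$ on $B_x$ and $g \ge \eps_0 T - K$ on $B_y$.

Let $f$ be bounded and vanish outside $B_x$, and let $u$ be the energy solution of $\LV^* u = f$.
Then $\LV^* u = 0$ in $B_y$.
For $e \in \Sd$, it follows from \eqref{rep}, (IB) and Lemma \ref{UpperLem} that
$$\abs{\int_{B_x} \innp{\Ga^V(z,y)e, f(z)} dz} \le |u(y)| \lesssim s^{-\nu} \norm{u}_{L^{2^*}(B_y)} \lesssim s^{-\nu} e^{-\eps_0 T} \norm{f}_{2_*}.$$
By duality, $\norm{\Ga^V(\cdot,y)e}_{L^{2^*}(B_x)} \lesssim s^{-\nu} e^{-\eps_0 T}$.
Since $\Ga^V(\cdot,y)e$ solves the homogeneous equation near the closure of $B_x$, a second use of (IB) gives
$$\abs{\Ga^V(x,y)e} \lesssim s^{2-n} e^{-\eps_0 T} \simeq \frac{(1+T)^{\kappa(n-2)} e^{-\eps_0 T}}{|x-y|^{n-2}}.$$
Finally, $(1+T)^{\kappa(n-2)} e^{-(\eps_0 - \eps)T}$ is bounded for $T \ge 0$.
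\end{proof}

\section{Lower Bounds}
\label{Lower}

In this section $V \in \Bp \cap \ND$ and $m = \ovm$.
In place of $\NC$, we make the two assumptions below.

\begin{itemize}
\item[(SIH)] There are $c_S > 0$ and $\CH \ge 2$ such that, if $e \in \Sd$, $s \le c_S/\ovm(z)$ and $2s < |z-y|$, then
$$\sup_{B(z,s)} \abs{\innp{\Ga^V(\cdot,y)e,e}} \le \CH \inf_{B(z,s)} \abs{\innp{\Ga^V(\cdot,y)e,e}}.$$
\item[(LB)] $\Lz$ has a fundamental matrix $\Ga^0$, and there is $c_0 > 0$ such that $\abs{\innp{\Ga^0(x,y)e,e}} \ge c_0|x-y|^{2-n}$ for all $x \ne y$ and $e \in \Sd$.
\end{itemize}

\begin{rem}
In \cite{DI}, the inequality in (SIH) is postulated for every matrix solution $U$ in $B(z,2s)$, and is then applied to $U = \Ga^V(\cdot,y)$.
We assume only this case, so our hypothesis is weaker.
The difference matters, since the unrestricted form has no sign condition and already fails for $-\Delta + I$ and $U = \sinh(x_1) I$.
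\end{rem}

We will apply \eqref{IB} once to the operator $\Lz^*$, on a small ball.
This needs no further assumption: by Lemma \ref{InheritLem}, there is $\eta_0 \in (0,\frac12]$ such that \eqref{IB} holds for $\Lz^*$ on $B(y,R)$ whenever $R\,m(y) \le \eta_0$.
A reader who assumes (IB) for $\Lz$ as well, as is done in \cite{DI}, can take $\eta_0 = \frac12$ and skip that lemma.

\begin{lem}[Lower bound lemma]
\label{LowerLem}
Assume {\rm (IB)}, {\rm (SIH)} and {\rm (LB)}.
There is $\eta \in (0,\frac12]$, depending only on $d,n,p,\lambda,\Lambda,\CIB,C_V,c_S,c_0$, such that for all $e \in \Sd$,
$$\abs{\innp{\Ga^V(x,y)e,e}} \gtrsim \frac{c_0}{\CH\, |x-y|^{n-2}} \qquad \text{whenever } 0 < |x-y| \le \frac{\eta^2}{m(y)}.$$
\end{lem}

\begin{proof}
Let $\eta \le \eta_0$, and put $r = |x-y|$, $R = r/\eta$ and $B = B(x,r/4)$.
Then $r/R = \eta$ and $R\,m(y) \le \eta$.
Let $u$ and $u_0$ be the energy solutions of $\LV^* u = f$ and $\Lz^* u_0 = f$, where
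$$f(z) = \mathbf{1}_B(z)\, \sgn\innp{\Ga^0(z,y)e,e}\, e.$$
By \eqref{rep} and (LB), there is $c_n > 0$ such that
\begin{equation}
\label{twoValues}
\innp{u_0(y),e} = \int_B \abs{\innp{\Ga^0(z,y)e,e}} dz \ge c_n c_0 r^2,
\qquad
\innp{u(y),e} \le \int_B \abs{\innp{\Ga^V(z,y)e,e}} dz.
\end{equation}
The energy estimate \eqref{energy}, followed by (IB) on arbitrary balls of radius $r$, gives
$$\norm{u}_{2^*} + \norm{u_0}_{2^*} \lesssim r^{\nu+2}, \qquad \norm{u}_\infty \lesssim r^{-\nu} r^{\nu+2} + r^{\sigma} r^{n/p} \lesssim r^2.$$
The difference $w = u_0 - u$ solves $\Lz^* w = Vu$ and is continuous near $y$.
We apply \eqref{IB} to it on $B(y,R)$.
Since $2R \le 1/m(y)$, estimate \eqref{Vsize} is available, and
\begin{equation}
\label{compare}
|w(y)| \lesssim R^{-\nu} \norm{w}_{2^*} + R^{\sigma} \norm{V}_{L^p(B(y,2R))} \norm{u}_\infty
\lesssim \Big[ \Big(\frac rR\Big)^{\nu} + \big(R\,m(y)\big)^{\sigma} \Big] r^2 \le (\eta^\nu + \eta^\sigma)\, r^2.
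\end{equation}
Fix $\eta$ so small that $|w(y)| \le \frac12 c_n c_0 r^2$ and $K\eta^2 \le c_S$.
Then \eqref{twoValues} shows that $\sup_B \abs{\innp{\Ga^V(\cdot,y)e,e}} \gtrsim c_0 r^{2-n}$.
By Lemma \ref{mLem}(a), $r\,m(x) \le K\eta^2 \le c_S$.
Thus (SIH) applies on $B$, and the lemma follows.
\end{proof}

It remains to propagate this bound along a Harnack chain, as in \cite{She99, MP19, DI}.

\begin{thm}[Exponential lower bound]
\label{LowerThm}
Let $V \in \Bp \cap \ND$ for some $p > \frac n2$, and let $\Ga^V$ be a fundamental matrix of $\LV$.
Assume {\rm (IB)}, {\rm (SIH)} and {\rm (LB)}.
There are positive constants $\eps_2 = \eps_2(n,p,C_V,\CH,c_S)$ and $c = c(d,n,p,\lambda,\Lambda,\CIB,C_V,\CH,c_S,c_0)$ such that
$$\abs{\innp{\Ga^V(x,y)e,e}} \ge \frac{c\, e^{-\eps_2 \ovd(x,y,V)}}{|x-y|^{n-2}} \qquad \text{for all } x \ne y \text{ and } e \in \Sd.$$
\end{thm}

\begin{proof}
Fix $y$ and $e$, and put
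$$h = \abs{\innp{\Ga^V(\cdot,y)e,e}}, \qquad \rho = \frac{1}{m(y)}, \qquad \tau = \min\Big\{c_S, \frac{1}{3K}\Big\}, \qquad \eps_2 = \frac{K}{\tau}\log \CH.$$
Let $0 < t \le 1$.
We claim that if a curve of $m$-length $L$ joins $x$ to $x'$ without entering $B(y,t\rho)$, then
\begin{equation}
\label{chain}
h(x) \ge \CH^{-1} e^{-\eps_2 L/t}\, h(x').
\end{equation}
Each point $z$ of the curve satisfies $m(z)|z-y| \ge t/K$.
Indeed, if $m(z)|z-y| \le 1$, then $m(z) \ge m(y)/K$ by Lemma \ref{mLem}(a).
Hence (SIH) applies on $B(z,t\tau/m(z))$.
By Lemma \ref{mLem}(b), this ball contains every $z'$ with $d_m(z,z') < t\tau/K$.
Cutting the curve into $\lfloor KL/(t\tau)\rfloor + 1$ arcs of equal $m$-length and applying (SIH) to each one proves \eqref{chain}.

Next we show that, for some $c_1 > 0$ with the dependence allowed for $c$,
\begin{equation}
\label{near}
h(x) \ge c_1|x-y|^{2-n} \qquad \text{whenever } 0 < |x-y| \le \rho.
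\end{equation}
For $|x-y| \le \eta^2\rho$, this is Lemma \ref{LowerLem}.
Otherwise, move radially from $x$ to a point $x'$ with $|x'-y| = \eta^2\rho$.
This segment has $m$-length at most $K$, so \eqref{near} follows from \eqref{chain} with $t = \eta^2$ and Lemma \ref{LowerLem} at $x'$.

Finally, let $|x-y| > \rho$.
Take any curve from $x$ to $y$, of $m$-length $L$, and stop it at the first point $x'$ with $|x'-y| = \rho$.
By \eqref{chain} with $t = 1$ and \eqref{near},
$$h(x) \ge c_1 \CH^{-1} e^{-\eps_2 L} \rho^{2-n} \ge c_1 \CH^{-1} e^{-\eps_2 L} |x-y|^{2-n}.$$
Letting $L$ tend to $\ovd(x,y,V)$ completes the proof.
\end{proof}

\begin{rem}
The reverse H\"older condition entered this section and the appendix only through \eqref{Vsize} and Lemma \ref{mLem}.
If we assume only that the scalar weight $|V|$ satisfies the reverse H\"older inequality, then both are available for the auxiliary function of $|V|I$.
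Theorem \ref{LowerThm} then holds with this function and its Agmon distance in place of $\ovm$ and $\ovd$, as in \cite[Remark 9.6]{DI}.
\end{rem}

\appendix

\section{Local Boundedness without the Potential}
\label{Inherit}

Below the critical radius the potential is a small perturbation, so a Neumann series removes it.

\begin{lem}[Inheritance of (IB)]
\label{InheritLem}
Let $V \in \Bp \cap \ND$, and assume {\rm (IB)}.
There is $\eta_0 \in (0,\frac12]$, depending only on $d,n,p,\lambda,\Lambda,\CIB,C_V$, with the following property.
If $R\,\ovm(y) \le \eta_0$ and $w \in W^{1,2}_{\loc}(\Rn;\R^d)$ solves $\Lz^* w = F$ in $\Omega = B(y,2R)$, with $F \in L^p(\Omega)$, then
$$\norm{w}_{L^\infty(B(y,R))} \lesssim R^{-\nu} \norm{w}_{L^{2^*}(\Omega)} + R^{\sigma} \norm{F}_{L^p(\Omega)}.$$
\end{lem}

\begin{proof}
All norms are taken over $\Omega$.
Let $\delta(z) = \dist(z,\partial\Omega)$, and let $X$ be the Banach space with norm $\norm{v}_X = \norm{v}_{L^{2^*}} + \norm{\delta^\nu v}_{L^\infty}$.
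If $v \in W^{1,2}_{\loc}(\Rn)$ solves $\LV^* v = G$ in $\Omega$, then (IB) on the balls $B(z,\delta(z)/4)$ gives
\begin{equation}
\label{weighted}
\norm{v}_X \lesssim \norm{v}_{L^{2^*}} + R^{\sigma} \norm{\delta^\nu G}_{L^p}.
\end{equation}
By H\"older's inequality and \eqref{Vsize}, $\norm{V}_{L^{n/2}} \lesssim R^\sigma \norm{V}_{L^p} \lesssim \eta_0^\sigma$.
For $v \in L^{2^*}(\Omega)$, let $Pv$ be the energy solution of $\LV^* Pv = \mathbf{1}_\Omega Vv$.
Then \eqref{energy} and \eqref{weighted} give, in turn,
$$\norm{Pv}_{L^{2^*}} \lesssim \eta_0^\sigma \norm{v}_{L^{2^*}}, \qquad \norm{Pv}_X \lesssim \eta_0^\sigma \norm{v}_X.$$
Choose $\eta_0$ so that $P$ has norm at most $\frac12$ on both spaces.
The function $v = w - Pw$ solves $\LV^* v = F$ in $\Omega$, so \eqref{weighted} shows that $\norm{v}_X \lesssim \norm{w}_{L^{2^*}} + R^{\sigma+\nu}\norm{F}_{L^p}$.
We have $w = \sum_{j \ge 0} P^j v$ in $L^{2^*}(\Omega)$, and the series also converges in $X$.
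Hence $\norm{w}_X \le 2\norm{v}_X$.
Since $\delta \ge R$ on $B(y,R)$, the lemma follows.
\end{proof}

\end{document}
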